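\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sf}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Phase-field fracture with a convex strength criterion]{Sharp-Interface Limit of Phase-Field Fracture Models with a Convex Strength Criterion}
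\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the phase-field model of fracture in which damage shrinks a convex strength domain, in linearized elasticity and in any dimension. For every domain with bounded shear strength, including those that enforce isochoric slip or non-interpenetration, the energies $\Gamma$-converge on $BD$ to a cohesive functional whose surface density is given by a cell formula. By slicing along the principal axes of a calibrating stress, we prove that the limit is the explicit law postulated by Bourdin, Marigo, Maurini and Zolesi for the criteria of von Mises, Tresca and Rankine. We characterize the isotropic criteria of Mohr type for which this holds for every softening law. We also disprove both parts of their general conjecture. Stability of flat cracks against zigzagging does not imply the explicit law, and for the Mohr--Coulomb and Drucker--Prager criteria the limit can lie strictly below the relaxation of that law.
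\end{abstract}
\maketitle

\section{Introduction}

Two material properties govern fracture. Toughness decides whether an existing crack advances, and it is the only one present in the variational form of Griffith's theory \cite{FM98}. Strength decides whether a crack appears, and under multiaxial loading it is described by a convex set $K$ of sustainable stresses. Cohesive models \cite{Dug60,Bar62} account for both, through a surface energy that grows linearly for small openings and saturates for large ones.

In computations, cracks are usually replaced by a damage variable that localizes on a small length $\eps$, following \cite{AT90,BFM00}. Approximations of this type with a cohesive $\Gamma$-limit were obtained in \cite{CFI16,ACF25} for scalar displacements, and in \cite{CFI24,Col26} for vector-valued maps and energies that control the full gradient. In all of them damage acts on the stiffness.

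A different model was proposed by Bourdin, Marigo, Maurini and Zolesi \cite{BMMZ} and by Vicentini, Heinzmann, Carrara and De Lorenzis \cite{VHCD25}, building on \cite{AMV14}. There the set $K$ is a datum, and damage contracts it. If $H$ is the support function of $K$ and $W$ the elastic energy density, the functional reads
\begin{equation}\label{e:intro}
\int_\Omega\Big(W(Eu-p)+k(\alpha)H(p)+\frac{w(\alpha)}{4\eps}+\eps|\nabla\alpha|^2\Big)\dd x ,
\end{equation}
where $Eu$ is the symmetrized gradient of the displacement, $p$ the inelastic strain and $\alpha\in[0,1]$ the damage. Optimizing the damage profile around a flat crack with jump $\zeta$ and normal $\nu$ gives the surface density
\begin{equation}\label{e:introg0}
g_0(\zeta,\nu)=\phi\big(H(\zeta\odot\nu)\big),\qquad \phi(s)=\min_{t\in[0,1]}\Big\{k(t)s+2\int_0^t\sqrt{w}\Big\}.
\end{equation}
The cohesive energy with density $g_0$ is postulated in \cite{BMMZ} as the limit of \eqref{e:intro}. The revised version of that paper (October 2026) points out that $g_0$ need not be convex in the normal, so that zigzag cracks may be cheaper than flat ones. Its conjecture has two parts:
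\begin{itemize}
\item[(C1)] when flat cracks are stable against zigzagging, the limit is the cohesive energy with density $g_0$;
\item[(C2)] otherwise, the limit is the relaxation of that energy.
\end{itemize}
To our knowledge, $\Gamma$-convergence has been proved only for scalar displacements. Dal Maso, Orlando and Toader \cite{DOT16} treated the antiplane case of the model of \cite{AMV14}. Maggiorelli, Negri, Vicentini and De Lorenzis \cite{MNVD25} treated finite element versions of \eqref{e:intro} in one dimension and in antiplane shear, and they name non-interpenetration as the obstacle to a result in plane strain. See also \cite{BM26}.

In this paper we treat the vectorial problem in every dimension $n\ge2$ and decide the conjecture. We prove $\Gamma$-convergence on $BD$ for every $K$ with bounded shear strength, with a surface density $g$ defined by a cell problem (Theorem~\ref{t:main}). The constraints $\tr p=0$ and $\tr p\ge0$ are allowed. We show that the limit has density $g_0$, for all $k$ and $w$, for the criteria of von Mises, Tresca and Rankine, and we find all isotropic criteria of Mohr type with this property (Theorem~\ref{t:explicit}). For Dugdale's law we also compute $g$ in cases where it differs from $g_0$ (Theorem~\ref{t:dugdale}).

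In general, however, (C1) and (C2) are both false (Theorem~\ref{t:false}). The first fails because a row of small cracks can be cheaper than a complete one. The second fails for the Mohr--Coulomb criterion with any friction angle below $45^\circ$ and the standard choice $k(\alpha)=(1-\alpha)^2$, $w(\alpha)=\alpha^2$. There the crack lowers its energy by corrugating \emph{inside} the damage band, and no sequence of sharp cracks reproduces this gain.

Our starting point is an idea of Colasanto \cite[Proposition~3.7]{Col26}. He reduces a vectorial cell problem to one dimension by projecting the deformation on one dual vector and slicing along another, which is in general oblique to the crack. A symmetrized gradient controls a slice only if the two directions agree, so a single family of lines is no longer enough. We take instead a stress $\sigma\in K$, slice along all its principal axes at once, and share the damage energy among these families of oblique lines. If the partial sums of the spectral decomposition of $\sigma$ lie in $K$, the outcome is
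\[
g(\zeta,\nu)\ge\phi(|\sigma\zeta|)\,\frac{\sigma\zeta\cdot\nu}{|\sigma\zeta|}.
\]
For a shear crack in a von Mises material the lines meet the crack at $45^\circ$, and the bound equals $g_0$. Slicing along an orthonormal frame was used earlier in \cite{DOT17}, to prove lower semicontinuity in $BD$ for energies depending on the Euclidean norm of the strain.

The overall scheme, namely blow-up \cite{FM93} for the lower bound and periodic repetition of a cell solution for the upper bound, follows \cite{CFI24,Col26}. The truncations used there are not available for symmetrized gradients. In the lower bound we replace them by gradient fields whose derivative lies in $K$; the use of gradient fields in this context comes from \cite{FPS21}. In the upper bound we restore the constraint on $\tr p$ after each cut-off by solving a divergence equation.

Two points remain outside our analysis. If $k(1)=0$ and no bound is imposed on the displacements, limits of finite energy may fail to be in $BD$, and we identify the $\Gamma$-limit only on $BD$. If the shear strength is unbounded and Theorem~\ref{t:explicit} does not apply, we prove a lower bound with density $g$ and an upper bound with density $g_0$, but not the existence of the limit.

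\section{Setting and statement of results}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded Lipschitz domain, and $q\in[1,\frac n{n-1})$ is fixed. We write $\M$ for the symmetric $n\times n$ matrices, with scalar product $A:B$, and $\M_D$ for the trace-free ones. The trace-free part of $A$ is $A_D$, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$, so that $|a\odot b|\ge|a||b|/\sqrt2$. For $\zeta\in\R^n$ and $\nu\in\Sf$ we set
\[
\Pi_\nu:=\{x:x\cdot\nu=0\},\qquad u_{\zeta,\nu}:=\zeta\mathbf 1_{\{x\cdot\nu>0\}} .
\]
A \emph{$\nu$-cube} is an open unit cube centred at $0$ with a face orthogonal to $\nu$. Sobolev functions are identified with their precise representatives. Then $\Hn$-a.e.\ point is a Lebesgue point, and the restrictions to almost all lines of a given direction are absolutely continuous \cite{EG92}.

We use the following facts on a function $u\in BD(\Omega)$; see \cite{Tem85,ACD97}.
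\begin{itemize}
\item[(B1)] $Eu=\cE u\,\Ln+E^cu+[u]\odot\nu_u\,\Hn\res J_u$, and $J_u$ is countably rectifiable. The measure $|Eu|$ vanishes on $\Hn$-null sets, and $|E^cu|$ is singular and vanishes on sets that are $\sigma$-finite for $\Hn$.
\item[(B2)] $BD(\Omega)$ embeds compactly in $L^q$. For each ball $B\subset\Omega$ there is an infinitesimal rigid motion $a$ with $\|u-a\|_{L^{n/(n-1)}(B)}\le C|Eu|(B)$, where $C=C(n)$.
\item[(B3)] For $\xi\in\Sf$, the slices $u^\xi_y(s):=u(y+s\xi)\cdot\xi$ are in $BV$ for a.e.\ $y\in\Pi_\xi$. The measure $Eu\,\xi\cdot\xi$ is the integral in $y$ of the measures $Du^\xi_y$. The same holds for the total variations, and separately for the absolutely continuous, Cantor and jump parts. If $\nu_u\cdot\xi\ge0$, the jumps of $u^\xi_y$ are the nonzero values of $[u]\cdot\xi$ on the line.
\item[(B4)] Let $\mu\ge0$ be a finite measure and $\mu_J$ the density of its absolutely continuous part with respect to $\Hn\res J_u$. For $\Hn$-a.e.\ $x\in J_u$, as $\rho\to0$,
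\[
\rho^{1-n}\mu(x+\rho\,\cdot)\overset{*}{\rightharpoonup}\mu_J(x)\Hn\res\Pi_{\nu_u(x)},\qquad u(x+\rho\,\cdot)-u^-(x)\to u_{[u](x),\nu_u(x)}\ \text{ in }L^q_{\rm loc}.
\]
\end{itemize}
The first limit in (B4) is Besicovitch's differentiation theorem on the $C^1$ hypersurfaces that cover $J_u$. The second holds in $L^1_{\rm loc}$ by the definition of $J_u$. It improves to $L^q_{\rm loc}$ by (B2) and the first limit with $\mu=|Eu|$.

\subsection{The phase-field energies}
We make the following assumptions.
\begin{itemize}
\item[(H1)] $K\subset\M$ is closed and convex and contains the ball $\{|\sigma|\le r_K\}$ for some $r_K>0$. Its support function $H(A):=\sup_{\sigma\in K}\sigma:A$ satisfies $H(A)\le R_K|A|$ on $\cC:=\{H<\infty\}$, for some $R_K<\infty$.
\item[(H2)] $k\in C^0([0,1];[0,1])$ is nonincreasing with $k(0)=1$, and $w\in C^0([0,1];[0,\infty))$ is nondecreasing with $w^{-1}(\{0\})=\{0\}$.
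\item[(H3)] $W$ is a positive definite quadratic form on $\M$, with convex conjugate $W^*$.
\end{itemize}
By (H1), $\cC$ is a closed convex cone and $H(A)\ge r_K|A|$. We say that $K$ has \emph{bounded shear strength} if $\sup_{\sigma\in K}|\sigma_D|<\infty$, that is, if $\M_D\subset\cC$. In that case $\cC$ is $\M$, $\M_D$ or one of the half-spaces $\{\pm\tr A\ge0\}$.

For a finite $\M$-valued measure $p$ we put $H(p):=H(\frac{\mathrm dp}{\mathrm d|p|})|p|$. We call $p$ \emph{admissible} if $\frac{\mathrm dp}{\mathrm d|p|}\in\cC$ $|p|$-a.e. Admissible measures form a convex cone, on which $H$ is subadditive. A \emph{state} on an open set $U$ is a triple
\[
X=(u,e,\alpha)\in BD(U)\times L^2(U;\M)\times H^1(U;[0,1])
\]
whose \emph{inelastic strain} $p:=Eu-e\Ln$ is admissible. We set
\[
\cM_\eps(\alpha;U):=\int_U\Big(\frac{w(\alpha)}{4\eps}+\eps|\nabla\alpha|^2\Big)\dd x,\qquad
\cG_\eps(X;U):=\int_Uk(\alpha)\dd H(p)+\cM_\eps(\alpha;U),
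\]
and, with $\inf\emptyset=+\infty$,
\begin{equation}\label{e:Feps}
\cF_\eps(u,\alpha):=\inf\Big\{\int_\Omega W(e)\dd x+\cG_\eps(X;\Omega):\ X=(u,e,\alpha)\text{ is a state on }\Omega\Big\}.
\end{equation}
Admissibility is required also where $k(\alpha)=0$, as in \cite{BMMZ}. If $X$ is a state on $x+\rho U$, then $X^{x,\rho}:=(u,\rho e,\alpha)(x+\rho\,\cdot)$ is a state on $U$, and
\begin{equation}\label{e:scaling}
\cG_\eps(X;x+\rho U)=\rho^{n-1}\cG_{\eps/\rho}(X^{x,\rho};U).
\end{equation}

By (H2), bounded energy forces $\alpha\to0$ in $L^1$ as $\eps\to0$. We therefore denote by $\cF'(u)$ and $\cF''(u)$ the lower and upper $\Gamma$-limits of $\cF_\eps$ at $(u,0)$ in $L^q(\Omega;\R^n)\times L^1(\Omega)$. Both are lower semicontinuous in $L^q$. Define
\begin{gather}
\Psi(t):=2\int_0^t\sqrt{w},\qquad \phi(s):=\min_{t\in[0,1]}\{k(t)s+\Psi(t)\}\quad(s\ge0),\notag\\
f(A):=\min_{B\in\M}\{W(B)+H(A-B)\}=\sup_{\sigma\in K}\{\sigma:A-W^*(\sigma)\}.\label{e:f}
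\end{gather}
The function $\phi$ is concave, nondecreasing and $1$-Lipschitz, and it vanishes only at $0$. Young's inequality gives
\begin{equation}\label{e:MM}
\frac{w(\alpha)}{4\eps}+\eps|\nabla\alpha|^2\ge\frac12|\nabla\Psi(\alpha)| .
\end{equation}
For a Borel density $\gamma\ge0$ with $\gamma(-\zeta,-\nu)=\gamma(\zeta,\nu)$ and for $u\in BD(\Omega)$, let
\[
\cI_\gamma(u):=\int_\Omega f(\cE u)\dd x+H(E^cu)(\Omega)+\int_{J_u}\gamma([u],\nu_u)\dd\Hn .
\]
Two densities will occur. The first is $g_0(\zeta,\nu):=\phi(H(\zeta\odot\nu))$ if $\zeta\odot\nu\in\cC$, and $g_0(\zeta,\nu):=+\infty$ otherwise. The second is
\begin{equation}\label{e:g}
g(\zeta,\nu):=\inf\Big\{\liminf_{j\to\infty}\cG_{\eps_j}(X_j;Q):\ \eps_j\to0,\ \ u_j\to u_{\zeta,\nu}\text{ in }L^q(Q),\ \ e_j\to0\text{ in }L^2(Q)\Big\},
\end{equation}
where $Q$ ranges over the $\nu$-cubes and $X_j=(u_j,e_j,\alpha_j)$ over the states on $Q$.

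\begin{theorem}\label{t:main}
Assume \textup{(H1)--(H3)}, let $K$ have bounded shear strength, and let $q>1$. Then $\cF'=\cF''=\cI_g$ on $BD(\Omega)$.
\end{theorem}

To say when $g=g_0$ we need some terminology. The set $K$ is \emph{isotropic} if $RKR^{\mathsf T}=K$ for all $R\in O(n)$, and \emph{pressure-insensitive} if $K+\R\,\Id=K$. It is \emph{of Mohr type} if it is defined by conditions on the tractions, that is,
\[
K=\{\sigma:\ \sigma a\cdot b\le H(a\odot b)\text{ for all }a,b\in\R^n\}.
\]
We denote by $K_\#$ the set of matrices $\sigma=\sum_{i=1}^n\lambda_i\xi_i\otimes\xi_i$, with $(\xi_i)$ orthonormal, such that $\sum_{i\in I}\lambda_i\xi_i\otimes\xi_i\in K$ for all $I\subset\{1,\dots,n\}$. We say that $(k,w)$ gives \emph{Dugdale's law} if $\phi(s)=\min\{s,G\}$ for some $G\in(0,\infty)$; an example is $k(t)=1-t^2$, $w(t)=t^2$. Finally, we consider the condition
\begin{equation}\label{e:I}
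H(\zeta\odot\mu)=H(\zeta\odot\nu)\quad\text{whenever $\mu,\nu\in\Sf$ are linearly independent and both sides are finite.}
\end{equation}

\begin{theorem}\label{t:explicit}
Assume \textup{(H1)--(H3)} and one of the following:
\begin{itemize}
\item[(a)] $K$ is isotropic and pressure-insensitive, and $K=-K$;
\item[(b)] $n=2$ and $K$ is pressure-insensitive;
\item[(c)] $K=K_\#$, and \eqref{e:I} holds;
\item[(d)] $K$ is isotropic and of Mohr type, and \eqref{e:I} holds.
\end{itemize}
Then $\cF'=\cF''=\cI_{g_0}$ on $BD(\Omega)$. Conversely, let $K$ be any set satisfying \textup{(H1)}. If this conclusion holds for one pair $(k,w)$ that gives Dugdale's law, then \eqref{e:I} holds.
\end{theorem}

Here $q=1$ is allowed. Case (a) contains the criteria of von Mises and Tresca. Case (c) contains Rankine's criterion $\{\sigma\le c\,\Id\}$, whose only admissible jumps are pure openings. For isotropic criteria of Mohr type, the theorem says that $\cI_{g_0}$ is the limit for all $(k,w)$ if and only if \eqref{e:I} holds. For instance, Tresca's criterion with shear strength $\tau$ and tension cut-off $c$ has $H(\zeta\odot\nu)=\tau|\zeta|+(c-\tau)\zeta\cdot\nu$ for $\zeta\cdot\nu\ge0$, so it has this property exactly when $c=\tau$.

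The next result does not require \eqref{e:I}. It applies, for example, to $\{|\sigma|\le c\}$ and to $\{-c'\Id\le\sigma\le c\,\Id\}$.

\begin{theorem}\label{t:dugdale}
In Theorem~\ref{t:main}, let $K=K_\#$ be bounded and $\phi(s)=\min\{s,G\}$. Then
\[
g(\zeta,\nu)=\max\{\sigma\zeta\cdot\nu:\ \sigma\in K,\ |\sigma\zeta|\le G\}.
\]
\end{theorem}

We turn to (C1) and (C2). Let $\overline{\cI}_{g_0}$ be the $L^q$-lower semicontinuous envelope of $\cI_{g_0}$ on $BD(\Omega)$, and let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis.

\begin{theorem}\label{t:false}
Assume \textup{(H1)--(H3)}, and let $\Omega=(-\frac12,\frac12)^n$ and $\nu=\mathbf e_n$.
\begin{itemize}
\item[(i)] Let $n=2$, $k(1)=0$ and $H(A)=\max\{\sqrt2|A_D|,\delta|\tr A|\}$ with $\delta\in(0,1)$. Then $g_0(z,\mu)=\phi(|z|)$ does not depend on the normal $\mu$. Nevertheless, given $\zeta\neq0$, for all small $\delta$ one has
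\[
\cF''(u_{\zeta,\nu})<\cI_{g_0}(u_{\zeta,\nu}).
\]
\item[(ii)] Let $k(\alpha)=(1-\alpha)^2$ and $w(\alpha)=\alpha^2$. Suppose that there are $c>0$ and $\omega_0\in(\frac\pi4,\frac\pi2)$ such that
\begin{equation}\label{e:apex}
c\,\Id\in K,\qquad H(z\odot\mu)=c\,z\cdot\mu\ \text{ whenever the angle between $z$ and $\mu$ is at most $\omega_0$.}
\end{equation}
Fix $m\in(1,\tan\omega_0)$ and put $\zeta_t:=\frac tc(m\mathbf e_1+\mathbf e_n)$. Then for all large $t$
\[
\cF''(u_{\zeta_t,\nu})<\overline{\cI}_{g_0}(u_{\zeta_t,\nu}).
\]
\end{itemize}
\end{theorem}

The Mohr--Coulomb domain with friction angle $\varphi\in(0,\frac\pi4)$,
\[
K=\{\sigma:\ |\sigma\mu-(\sigma\mu\cdot\mu)\mu|\le(c-\sigma\mu\cdot\mu)\tan\varphi\ \text{ for all }\mu\in\Sf\},
\]
satisfies \eqref{e:apex} with $\omega_0=\frac\pi2-\varphi$. The Drucker--Prager domain $\{|\sigma_D|\le\ell(c-\frac1n\tr\sigma)\}$ has $\cC=\{\tr A\ge\ell|A_D|\}$, and it satisfies \eqref{e:apex} if $0<\ell<(\frac{2n}{3n-2})^{1/2}$. Both are cones with apex $c\,\Id$, so $H=c\tr$ on $\cC$ and (H1) holds. Their intersections with a large ball still satisfy \eqref{e:apex}, and for these the $\Gamma$-limit exists by Theorem~\ref{t:main}.

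Finally, we record two situations in which $BD$ is the whole energy space.

\begin{theorem}\label{t:comp}
Assume \textup{(H1)--(H3)}, and let $\eps_j\to0$ and $\sup_j\cF_{\eps_j}(u_j,\alpha_j)<\infty$. Suppose that $(u_j)$ is bounded in $L^\infty$, or that $k(1)>0$ and $(u_j)$ is bounded in $L^1$. Then a subsequence of $(u_j)$ converges in $L^q$ to a function in $BD(\Omega)$.
\end{theorem}

In particular, if $k(1)>0$, then Theorems~\ref{t:main} and~\ref{t:explicit} give the $\Gamma$-limit in $L^1$ at every $u$, with the value $+\infty$ outside $BD(\Omega)$.

\subsection{Some technical results}
The first lemma provides the damage profile around a crack.

\begin{lemma}\label{l:profile}
For $t\in[0,1]$ and $\delta>0$ there is a Lipschitz function $\beta:[0,\infty)\to[0,1]$ with compact support such that $\beta(0)=t$ and
\[
m_\beta:=2\int_0^\infty\big(\tfrac14w(\beta)+|\beta'|^2\big)\dd s\le\Psi(t)+\delta .
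\]
Moreover, $\cM_\eps(\beta(\dist(\cdot,S)/\eps);\R^n)\to m_\beta\Hn(S)$ for every compact subset $S$ of a Lipschitz graph.
\end{lemma}

\begin{proof}
Let $\beta$ solve $\beta'=-\frac12\sqrt{w(\beta)+\eta}$ with $\beta(0)=t$ until it vanishes at some $L<\infty$, and extend it by zero. Then $m_\beta\le4\int_0^L|\beta'|^2=2\int_0^t\sqrt{w+\eta}$, and we take $\eta>0$ small. The Minkowski content of $S$ equals $\Hn(S)$ \cite[3.2.39]{Fed69}, so $\eps^{-1}\Ln(\{\dist(\cdot,S)\le\eps s\})\to2s\Hn(S)$ for every $s\geq0$. Hence the images of $\eps^{-1}\Ln$ under $\dist(\cdot,S)/\eps$ converge weakly on $[0,L]$ to $2\Hn(S)\mathcal L^1$. We test this convergence with the continuous function $\frac14w(\beta)+|\beta'|^2$.
\end{proof}

The second lemma cuts off a displacement so that the error in the strain has constant trace.

\begin{lemma}\label{l:cutoff}
Let $q>1$, let $Q$ be an open unit cube and $\theta\in C^1_c(Q;[0,1])$. Let $v\in BD(Q)$ with $Ev=e\Ln+\pi$ and $e\in L^2(Q;\M)$. Then there are $\hat v\in BD(\R^n)$ and $r\in L^q(\R^n;\M)$, both vanishing outside $Q$, such that
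\[
E\hat v=\theta\pi+r\Ln\ \text{ in }\R^n,\qquad \tr r=-\int_Q\theta\dd(\tr\pi)\ \text{ in }Q,\qquad
\|\hat v\|_{L^q}+\|r\|_{L^q}\le C_\theta\big(\|v\|_{L^q}+\|e\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
The function $b:=\nabla\theta\cdot v+\theta\tr e$ is in $L^q(Q)$, and its integral is $m:=-\int\theta\dd(\tr\pi)$. By Bogovski\u{\i}'s theorem \cite{Bog79} there is $z\in W^{1,q}_0(Q;\R^n)$ with $\operatorname{div}z=b-m$ and $\|z\|_{W^{1,q}}\le C\|b\|_{L^q}$. Take $\hat v:=\theta v-z$ and $r:=\theta e+\nabla\theta\odot v-\cE z$.
\end{proof}

The third lemma is our substitute for truncation.

\begin{lemma}\label{l:potential}
Let $\sigma\in K$, $\kappa\in(0,1)$ and $\delta>0$. There is $P\in C^\infty_c(\R^n)$ with $\nabla^2P\in K$ and $|\nabla P|\le\delta$ everywhere, and with $P(z)=\frac\kappa2\sigma z\cdot z$ near $0$.
\end{lemma}

\begin{proof}
Let $\chi\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\tau\in(0,1)$ put $P_0(z):=\frac\kappa2\chi(\tau\log|z|)\,\sigma z\cdot z$. Then
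\[
|\nabla^2P_0(z)-\kappa\chi(\tau\log|z|)\sigma|\le C\tau|\sigma| ,
\]
which is at most $(1-\kappa)r_K$ if $\tau$ is small. Since $\chi\sigma\in K$, convexity gives $\nabla^2P_0\in K$. Take $P(z):=s^2P_0(z/s)$ with $s>0$ small.
\end{proof}

\section{Properties of the surface energy density}

From now on (H1)--(H3) are in force. We begin with the elementary properties of $g$.

\begin{lemma}\label{l:g}
The function $g$ is lower semicontinuous, and the infimum in \eqref{e:g} is attained when it is finite. Moreover $g\le g_0$, and $g(\zeta,\nu)=+\infty$ if $\zeta\odot\nu\notin\cC$.
\end{lemma}

\begin{proof}
Let $(\zeta_i,\nu_i)\to(\zeta,\nu)$ and $g(\zeta_i,\nu_i)\to\ell<\infty$. Choose $\nu_i$-cubes $Q_i$, numbers $\eps_i<1/i$ and states $X_i$ on $Q_i$ with
\[
\|u_i-u_{\zeta_i,\nu_i}\|_{L^q(Q_i)}+\|e_i\|_{L^2(Q_i)}\le1/i,\qquad \cG_{\eps_i}(X_i;Q_i)\le g(\zeta_i,\nu_i)+1/i .
\]
Along a subsequence the $Q_i$ converge to a $\nu$-cube $Q$, so $s_iQ\subset Q_i$ with $s_i\to1$. By \eqref{e:scaling}, the states $X_i^{0,s_i}$ compete in \eqref{e:g}, with value at most $\ell$. This proves semicontinuity, and a constant sequence $(\zeta_i,\nu_i)$ gives attainment.

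If $\zeta\odot\nu\in\cC$, use the states $(u_{\zeta,\nu},0,\beta(|x\cdot\nu|/\eps))$ with $\beta$ from Lemma~\ref{l:profile}. They give $g(\zeta,\nu)\le k(t)H(\zeta\odot\nu)+\Psi(t)$ for all $t$, so $g\le g_0$. Finally, the inelastic strains of any competitor in \eqref{e:g} converge to $Eu_{\zeta,\nu}$ as distributions. Since $\cC$ is a closed convex cone, competitors exist only if $\zeta\odot\nu\in\cC$.
\end{proof}

\subsection{Alternative formulations of $g$}
We first show that $g$ can be reached for every small $\eps$ with fixed boundary values. This is the analogue of \cite[Propositions~3.3 and~3.4]{Col26}. The new point is to preserve admissibility.

\begin{proposition}\label{p:cell}
Let $K$ have bounded shear strength, $q>1$ and $\zeta\odot\nu\in\cC$. There are a $\nu$-cube $Q$ and states $\tilde X_\eps=(\tilde u_\eps,\tilde e_\eps,\tilde\alpha_\eps)$ on $Q$, each equal to $(u_{\zeta,\nu},0,0)$ outside a compact subset of $Q$, such that as $\eps\to0$
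\[
\tilde u_\eps\to u_{\zeta,\nu}\ \text{ in }L^q,\qquad\tilde e_\eps\to0\ \text{ in }L^2,\qquad\limsup_{\eps\to0}\cG_\eps(\tilde X_\eps;Q)\le g(\zeta,\nu).
\]
\end{proposition}

\begin{proof}
Write $u_0:=u_{\zeta,\nu}$. Let $Q$, $\eps_j$, $X_j$ be optimal in \eqref{e:g}, with $\cG_{\eps_j}(X_j;Q)\to g(\zeta,\nu)$. We use coordinates $x=(x',x_n)$ in which $Q=(-\frac12,\frac12)^n$ and $\nu=\mathbf e_n$. By a diagonal argument it suffices to obtain the bound $g(\zeta,\nu)+\delta$ for a given $\delta>0$.

\medskip\noindent\textbf{Step 1. Cut-off.}
Choose $\theta,\chi\in C_c^1(Q;[0,1])$ with $\int_Q(1-\theta)\dd H(Eu_0)\le\delta$ and $\chi=1$ near $\operatorname{supp}\theta$. Apply Lemma~\ref{l:cutoff} to $v=u_j-u_0$, $e=e_j$ and $\pi=p_j-Eu_0$. We obtain $\hat v_j\to0$ and $r_j\to0$ in $L^q$, and constants $m_j:=\tr r_j\to0$. In $Q$ we have
\begin{equation}\label{e:phat}
E(u_0+\hat v_j)=\hat p_j+m_j\,\nu\otimes\nu\,\Ln,\qquad
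\hat p_j:=\theta p_j+(1-\theta)Eu_0+(r_j-m_j\,\nu\otimes\nu)\Ln .
\end{equation}
The last term of $\hat p_j$ is trace-free, so $\hat p_j$ is admissible. By the monotonicity of $w$ and the Cauchy--Schwarz inequality, $\cM_{\eps_j}(\chi\alpha_j;Q)\le\cM_{\eps_j}(\alpha_j;Q)+O(\sqrt{\eps_j})$. Therefore
\[
a_j:=\int_Qk(\chi\alpha_j)\dd H(\hat p_j)+\cM_{\eps_j}(\chi\alpha_j;Q)\le g(\zeta,\nu)+\delta+o(1).
\]

\noindent\textbf{Step 2. Repetition and removal of the volume defect.}
Let $j=j(\eps)\to\infty$ so slowly that $s:=\eps/\eps_j\to0$, and assume $s\le\frac14$. Put $N:=\lfloor1/s\rfloor-1$ and $S:=(-\frac{Ns}2,\frac{Ns}2)^{n-1}$. The slab $S\times(-\frac s2,\frac s2)$ is tiled by $N^{n-1}$ cubes $x_i+sQ$ with $x_i\in\Pi_\nu$. Let $b:\R\to[0,1]$ be continuous, zero outside $(-\frac s2,\frac14)$, equal to $1$ at $\frac s2$, and affine on $[-\frac s2,\frac s2]$ and on $[\frac s2,\frac14]$. Define
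\begin{gather*}
\tilde u_\eps(x):=u_0(x)+\sum_i\hat v_j\Big(\frac{x-x_i}s\Big)-m_j\mathbf 1_S(x')b(x_n)\nu,\qquad
\tilde\alpha_\eps(x):=\sum_i(\chi\alpha_j)\Big(\frac{x-x_i}s\Big),\\
\tilde e_\eps(x):=-m_j\mathbf 1_S(x')\mathbf 1_{\{x_n>s/2\}}b'(x_n)\,\nu\otimes\nu .
\end{gather*}
The strain of the last term of $\tilde u_\eps$ has three parts. In the slab it equals $-\frac{m_j}s\nu\otimes\nu$ and cancels the rescaled defect in \eqref{e:phat}. Above the slab it equals $\tilde e_\eps$, and $|\tilde e_\eps|\le8|m_j|$. On $\partial S\times\R$ it is a tangential jump, hence a trace-free measure, of mass at most $C|m_j|$.

So the inelastic strain consists of the rescaled copies of $\hat p_j$, of this tangential jump, and of $Eu_0$ outside the slab. It is admissible, and by scaling
\[
\cG_\eps(\tilde X_\eps;Q)\le(Ns)^{n-1}a_j+C|m_j|+Cs,\qquad\|\tilde u_\eps-u_0\|_{L^q}\le\|\hat v_j\|_{L^q}+|m_j| .
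\]
Since $Ns\le1$, the proof is complete.
\end{proof}

We now come to the slicing estimate, which holds for every $K$ and $q$.

\begin{proposition}\label{p:slicing}
If $\sigma\in K_\#$ and $\sigma\zeta\ne0$, then
\begin{equation}\label{e:slicing}
g(\zeta,\nu)\ge\phi(|\sigma\zeta|)\,\frac{\sigma\zeta\cdot\nu}{|\sigma\zeta|}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Splitting the energy.}
Write $\sigma=\sum_i\lambda_i\xi_i\otimes\xi_i$ as in the definition of $K_\#$, with signs chosen so that $\nu_i:=\nu\cdot\xi_i\ge0$. Put
\[
h:=|\sigma\zeta|,\qquad b_i:=\frac{(\sigma\zeta\cdot\xi_i)^+}h=\frac{(\lambda_i\,\zeta\cdot\xi_i)^+}h .
\]
Then $\sum_ib_i^2\le1$. For $A\in\M$ and $z\in\R^n$ we have
\[
\sum_i(\lambda_iA\xi_i\cdot\xi_i)^+=\max_I\Big(\sum_{i\in I}\lambda_i\xi_i\otimes\xi_i\Big):A\le H(A),\qquad\sum_ib_i|z\cdot\xi_i|\le|z| .
\]
By \eqref{e:MM}, every state $X$ on a $\nu$-cube $Q$ therefore satisfies
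\begin{equation}\label{e:split}
\cG_\eps(X;Q)\ge\sum_iT_i(X),\qquad T_i(X):=\int_Qk(\alpha)\dd(\lambda_i\,p\xi_i\cdot\xi_i)^++\frac{b_i}2\int_Q|\partial_{\xi_i}\Psi(\alpha)|\dd x .
\end{equation}

\noindent\textbf{Step 2. One family of lines.}
Let $(X_j)$ compete in \eqref{e:g} with finite value. Passing to a subsequence, we may assume that the energies converge, that $u_j\to u_{\zeta,\nu}$ and $\alpha_j\to0$ a.e., and that $\sum_j\|e_j\|_{L^1}<\infty$.

Fix $i$ with $\nu_i>0$ and write $\xi:=\xi_i$. The set $Y$ of those $y\in\Pi_\xi$ for which $y+\R\xi$ meets $Q\cap\Pi_\nu$ has $\Hn(Y)=\nu_i$. By (B3), $T_i(X_j)$ is the integral over $y\in\Pi_\xi$ of
\[
T_{j,y}:=\int k(\alpha_{j,y})\dd(\lambda_ip_{j,y})^++\frac{b_i}2\int|\Psi(\alpha_{j,y})'|\dd s .
\]
Here $\alpha_{j,y}(s):=\alpha_j(y+s\xi)$ and $p_{j,y}:=D(u_j)^\xi_y-(e_j\xi\cdot\xi)(y+s\xi)\dd s$, and the integrals are over the slice of $Q$.

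For a.e.\ $y\in Y$, the restriction of $e_j$ to the line tends to $0$ in $L^1$. We can also choose $s_-<s_+$ in the slice, on opposite sides of $\Pi_\nu$, such that
\[
\alpha_{j,y}(s_\pm)\to0,\qquad D(u_j)^\xi_y\big((s_-,s_+)\big)=(u_j)^\xi_y(s_+)-(u_j)^\xi_y(s_-)\to\zeta\cdot\xi .
\]
Thus $\big(\lambda_ip_{j,y}((s_-,s_+))\big)^+\to b_ih$. Let $t_j$ be the maximum of $\alpha_{j,y}$ on $[s_-,s_+]$. On this interval $k(\alpha_{j,y})\ge k(t_j)$, and $\Psi(\alpha_{j,y})$ rises from $o(1)$ to $\Psi(t_j)$ and returns to $o(1)$. Hence
\[
T_{j,y}\ge b_i\big(k(t_j)h+\Psi(t_j)\big)-o(1)\ge b_i\phi(h)-o(1).
\]
Fatou's lemma gives $\liminf_jT_i(X_j)\ge\nu_ib_i\phi(h)$, which is trivially true also if $\nu_i=0$. We sum over $i$ in \eqref{e:split} and use $\sum_i\nu_ib_i\ge\sigma\zeta\cdot\nu/h$.
\end{proof}

The estimate is sharp when $\sigma\zeta=H(\zeta\odot\nu)\nu$. We now construct stresses with this property.

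\begin{proposition}\label{p:g=g0}
In each of the cases \textup{(a)--(d)} of Theorem~\ref{t:explicit}, $g=g_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:g} we may assume $\zeta\neq0$ and $h:=H(\zeta\odot\nu)<\infty$. By \eqref{e:slicing}, it is enough to show that $h\nu$ lies in the closure of $\{\sigma\zeta:\sigma\in K_\#\}$. This property is homogeneous in $\zeta$, so let $|\zeta|=1$. In cases (a) and (b) we have $\cC\subset\M_D$, hence $\zeta\cdot\nu=0$. In these two cases we fix $h'\in(0,h)$ and $\sigma\in K$ with $\sigma\zeta\cdot\nu=h'$, and we produce an element of $K_\#$ that maps $\zeta$ to $h'\nu$.

(a) Let $R$ be $-\Id$ on $\operatorname{span}\{\zeta,\nu\}$ and $\Id$ on its orthogonal complement, and let $R':=\Id-2\zeta\otimes\zeta$. Then $\sigma_1:=\frac12(\sigma+R\sigma R)$ and $\sigma_2:=\frac12(\sigma_1-R'\sigma_1R')$ belong to $K$, and
\[
\sigma_2=2h'\,\zeta\odot\nu=h'(\xi_1\otimes\xi_1-\xi_2\otimes\xi_2),\qquad\xi_{1,2}:=(\zeta\pm\nu)/\sqrt2 .
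\]
Complete $\xi_1,\xi_2$ to an orthonormal basis. By isotropy, $h'(\xi_1\otimes\xi_1-\xi_i\otimes\xi_i)\in K$ for $i=1,\dots,n$. Averaging over $i$ and adding $\frac{h'}n\Id$ gives $h'\xi_1\otimes\xi_1\in K$. By isotropy and symmetry, also $-h'\xi_2\otimes\xi_2\in K$. So $\sigma_2\in K_\#$, and $\sigma_2\zeta=h'\nu$.

(b) Adding a multiple of $\Id$, we may assume $\sigma\zeta\cdot\zeta=0$, that is, $\sigma\zeta=h'\nu$. Then $\det\sigma<0$, so the eigenvalues satisfy $\lambda_1>0>\lambda_2$. For $\{i,l\}=\{1,2\}$ we have
\[
\lambda_i\xi_i\otimes\xi_i=\frac{\lambda_i}{\lambda_i-\lambda_l}(\sigma-\lambda_l\Id)\in K,
\]
because the fraction lies in $(0,1)$. So $\sigma\in K_\#$.

(c) The convex set $K\zeta$ has support function $\mu\mapsto H(\zeta\odot\mu)$. By \eqref{e:I}, $h\nu\cdot\mu\le H(\zeta\odot\mu)$ for all $\mu\in\Sf$. Hence $h\nu\in\overline{K\zeta}$.

(d) For unit vectors $a,b$, the value $H(a\odot b)$ depends only on their angle. By \eqref{e:I}, any two finite values agree, except possibly those at the angles $0$ and $\pi$. If these two are both finite, then $\cC=\M$, and both agree with the value at $\frac\pi2$. Thus $H(a\odot b)\ge h|a||b|$ for all $a,b$. Since $K$ is of Mohr type, it contains all matrices with eigenvalues in $[-h,h]$, and hence so does $K_\#$. Take $h$ times a symmetric orthogonal matrix that maps $\zeta$ to $\nu$.
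\end{proof}

\subsection{Structural properties}
The following necessary condition is classical \cite{AB90}. Its relevance for $g_0$ is noted in \cite{BMMZ}.

\begin{lemma}\label{l:zigzag}
If $\cI_\gamma$ is $L^q$-lower semicontinuous on $BD(\Omega)$ and $\zeta\ne0$, then the positively one-homogeneous extension $\bar\gamma$ of $\gamma(\zeta,\cdot)$ is subadditive, and hence convex.
\end{lemma}

\begin{proof}
Let $\nu=\mu_1+\mu_2$. The case of linearly dependent $\mu_1,\mu_2$ is trivial, so assume that they are independent and that $|\nu|=1$. Choose $x_0\in\Omega$ such that $\Pi:=x_0+\Pi_\nu$ satisfies $\Hn(\Pi\cap\partial\Omega)=0$. In the plane spanned by $\mu_1$ and $\mu_2$, consider the periodic polygonal line whose edges are alternately $\mu_1/j$ and $\mu_2/j$, both rotated by $\frac\pi2$. Extend it constantly in the remaining directions and translate it by $x_0$. It bounds a set $A_j$ with inner normals $\mu_i/|\mu_i|$, and $\zeta\mathbf 1_{A_j}\to u_{\zeta,\nu}(\cdot-x_0)$ in $L^q(\Omega)$. The area measure of the faces of type $i$ converges weakly$^*$ to $|\mu_i|\Hn\res\Pi$. Semicontinuity gives $\bar\gamma(\nu)\le\bar\gamma(\mu_1)+\bar\gamma(\mu_2)$.
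\end{proof}

\section{Lower bound}

In this section $K$ is any set satisfying (H1). Let $\eps_j\to0$, and let $X_j=(u_j,e_j,\alpha_j)$ be states on $\Omega$ with $u_j\to u\in BD(\Omega)$ in $L^q$. We assume that the measures
\[
\mu_j:=W(e_j)\Ln+\cG_{\eps_j}(X_j;\cdot)
\]
are bounded and converge weakly$^*$ in $\Omega$ to $\mu$. We estimate $\mu$ first on the jump set and then away from it.

\begin{proposition}\label{p:lbjump}
We have $\mu\ge g([u],\nu_u)\Hn\res J_u$.
\end{proposition}

\begin{proof}
Let $x\in J_u$ be a point as in (B4), and let $Q$ be a $\nu_u(x)$-cube. Then $\rho^{1-n}\mu(x+\rho\overline Q)\to\mu_J(x)<\infty$. For small $\rho$ choose $j=j(\rho)$ such that
\[
\eps_j\le\rho^2,\qquad\mu_j(x+\rho Q)\le\mu(x+\rho\overline Q)+\rho^n,\qquad\|(u_j-u)(x+\rho\,\cdot)\|_{L^q(Q)}\le\rho .
\]
After subtracting $u^-(x)$, the displacements of the states $X_j^{x,\rho}$ converge in $L^q(Q)$ to $u_{[u](x),\nu_u(x)}$. Their elastic strains satisfy
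\[
\|\rho\,e_j(x+\rho\,\cdot)\|_{L^2(Q)}^2\le C\rho^{2-n}\mu_j(x+\rho Q)=O(\rho).
\]
So these states compete in \eqref{e:g}, and \eqref{e:scaling} gives $g([u](x),\nu_u(x))\le\mu_J(x)$.
\end{proof}

\begin{proposition}\label{p:lbdiffuse}
We have $\mu\ge f(\cE u)\Ln+H(E^cu)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. An integral inequality.}
Fix $\sigma\in K$, $\kappa\in(0,1)$ and $\delta>0$. Choose $t_0\in(0,1]$ with $k(t_0)\ge\kappa$, and put $\vartheta(t):=\kappa(1-\Psi(t)/\Psi(t_0))^+$. This function is Lipschitz, and by \eqref{e:MM}
\begin{equation}\label{e:vartheta}
0\le\vartheta\le k,\qquad\vartheta(0)=\kappa,\qquad|\nabla\vartheta(\alpha_j)|\Ln\le\frac2{\Psi(t_0)}\mu_j .
\end{equation}
Take $P$ from Lemma~\ref{l:potential} with $|\nabla P|\le\delta\Psi(t_0)/2$. Let $\chi\in C^1_c(\Omega)$ be nonnegative, and let $a$ be an infinitesimal rigid motion. Put $b_j:=\chi\vartheta(\alpha_j)$ and $v_\tau:=(u_j-a)*\varrho_\tau$, where $\varrho_\tau$ is a radial mollifier. Since $\nabla^2P$ is symmetric, $\operatorname{div}(\nabla P(v_\tau))=\nabla^2P(v_\tau):\cE v_\tau$. Since $\nabla^2P\in K$, it follows that
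\[
-\int\nabla P(v_\tau)\cdot\nabla b_j\dd x\le\int b_j\nabla^2P(v_\tau):(e_j*\varrho_\tau)\dd x+\int b_j*\varrho_\tau\dd H(p_j).
\]
The measure $H(p_j)$ is finite and vanishes on $\Hn$-null sets, and $b_j*\varrho_\tau\to b_j$ $\Hn$-a.e. So we may let $\tau\to0$ by dominated convergence. Using \eqref{e:vartheta} and $A:e_j\le W^*(A)+W(e_j)$, we get
\[
-\int\vartheta(\alpha_j)\nabla P(u_j-a)\cdot\nabla\chi\dd x-\int\chi W^*\big(\vartheta(\alpha_j)\nabla^2P(u_j-a)\big)\dd x\le(1+\delta)\int\chi\dd\mu_j .
\]
The integrands on the left are uniformly bounded, and $(u_j,\alpha_j)\to(u,0)$ in measure. Hence
\[
-\int\kappa\nabla P(u-a)\cdot\nabla\chi\dd x-\int\chi W^*\big(\kappa\nabla^2P(u-a)\big)\dd x\le(1+\delta)\int\chi\dd\mu .
\]
Because $P$ is quadratic near $0$ and has compact support,
\[
|\kappa\nabla P(z)-\kappa^2\sigma z|+|W^*(\kappa\nabla^2P(z))-W^*(\kappa^2\sigma)|\le C|z|^{\frac n{n-1}}\qquad\text{for all }z\in\R^n .
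\]
After an integration by parts we obtain, with $C$ independent of $\chi$ and $a$,
\begin{equation}\label{e:calib}
\int\chi\,\kappa^2\sigma:\mathrm dEu-W^*(\kappa^2\sigma)\int\chi\dd x\le(1+\delta)\int\chi\dd\mu+C\int(\chi+|\nabla\chi|)|u-a|^{\frac n{n-1}}\dd x .
\end{equation}

\noindent\textbf{Step 2. Differentiation.}
Let $\Lambda:=\Ln\res\Omega+|E^cu|$. For $\Lambda$-a.e.\ $x$, writing $B_\rho:=B_\rho(x)$, we have
\begin{equation}\label{e:good}
|Eu|(B_\rho)=o(\rho^{n-1}),\qquad\Big|\lambda-\frac{\mathrm d\lambda}{\mathrm d\Lambda}(x)\Lambda\Big|(B_\rho)=o(\Lambda(B_\rho))\quad\text{for }\lambda\in\{\mu,Eu,\Ln\}.
\end{equation}
Indeed, the first relation fails only on a set that is $\sigma$-finite for $\Hn$ \cite[Theorem~2.56]{AFP00}, and such a set is $\Lambda$-null by (B1). The second is Besicovitch's theorem.

Since $\Lambda(B_\rho)\ge\Ln(B_\rho)$, there is a sequence $\rho\to0$ along which $\Lambda(B_{2\rho})\le2^{n+1}\Lambda(B_\rho)$. In \eqref{e:calib} take $\chi\in C^1_c(B_{2\rho};[0,1])$ with $\chi=1$ on $B_\rho$ and $|\nabla\chi|\le2/\rho$, and take $a$ from (B2) for the ball $B_{2\rho}$. By \eqref{e:good}, the last term in \eqref{e:calib} is at most
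\[
C|Eu|(B_{2\rho})\Big(\frac{|Eu|(B_{2\rho})}{\rho^{n-1}}\Big)^{\frac1{n-1}}=o(\Lambda(B_\rho)).
\]
Dividing \eqref{e:calib} by $\int\chi\dd\Lambda\ge\Lambda(B_\rho)$ and letting $\rho\to0$, we find
\[
\kappa^2\sigma:\frac{\mathrm dEu}{\mathrm d\Lambda}-W^*(\kappa^2\sigma)\frac{\mathrm d\Ln}{\mathrm d\Lambda}\le(1+\delta)\frac{\mathrm d\mu}{\mathrm d\Lambda}\qquad\Lambda\text{-a.e.}
\]
Let $\delta\to0$ and $\kappa\to1$ along sequences, and take the supremum over a countable dense set of $\sigma\in K$. By \eqref{e:f}, the left-hand side becomes $f(\cE u)$ at $\Ln$-a.e.\ point and $H(\mathrm dE^cu/\mathrm d|E^cu|)$ at $|E^cu|$-a.e.\ point.
\end{proof}

The two lower bounds for $\mu$ are mutually singular, and $\mu(\Omega)\le\liminf_j\mu_j(\Omega)$. We have thus proved the following.

\begin{theorem}\label{t:lb}
For every $u\in BD(\Omega)$ we have $\cF'(u)\ge\cI_g(u)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
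Choose $e_j$ almost optimal in \eqref{e:Feps}. If $k(1)>0$, then $|p_j|(\Omega)$ and $\|e_j\|_{L^2}$ are bounded, and (B2) applies. If $(u_j)$ is bounded in $L^\infty$, let $\vartheta$ be as in \eqref{e:vartheta}. Mollifying $u_j$ as above gives
\[
E(\vartheta(\alpha_j)u_j)=\vartheta(\alpha_j)Eu_j+u_j\odot\nabla\vartheta(\alpha_j)\,\Ln .
\]
By \eqref{e:vartheta}, $\vartheta(\alpha_j)u_j$ is bounded in $BD(\Omega)$. Since $\vartheta(\alpha_j)u_j-\kappa u_j\to0$ in $L^q$, we conclude again by (B2).
\end{proof}

\section{Upper bound}

Let $u\in BD(\Omega)$ with $\cI_g(u)<\infty$. Since $g\le g_0$, this is the only case we need to consider. Let $e(x)$ be the unique minimizer $B$ in \eqref{e:f} for $A=\cE u(x)$, which depends continuously on $A$. Then $e\in L^2$, the measure $p:=Eu-e\Ln$ is admissible by Lemma~\ref{l:g}, and
\begin{equation}\label{e:diffuse}
\int_\Omega W(e)\dd x+H(p)(\Omega\setminus J_u)=\int_\Omega f(\cE u)\dd x+H(E^cu)(\Omega).
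\end{equation}
On $J_u$ we have $H(p)=h\Hn$, where $h:=H([u]\odot\nu_u)$ is positive and integrable. Our first construction leaves $u$ unchanged and works for every $K$.

\begin{theorem}\label{t:ub0}
For every $u\in BD(\Omega)$ we have $\cF''(u)\le\cI_{g_0}(u)$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and a dense sequence $(t_i)$ in $[0,1]$ with $t_1=0$. The functions $\min_{i\le N}\{k(t_i)h+\Psi(t_i)\}$ are bounded by $h$ and decrease to $\phi(h)$. So there is a finite Borel partition $(B_i)$ of $J_u$ with
\[
\sum_i\int_{B_i}\big(k(t_i)h+\Psi(t_i)\big)\dd\Hn\le\int_{J_u}\phi(h)\dd\Hn+\delta .
\]
Choose finitely many disjoint compact sets $S_l$, each contained in a Lipschitz graph and in some $B_{i(l)}$, such that $H(p)(J_u\setminus\bigcup_lS_l)\le\delta$. Let $\beta_l$ be given by Lemma~\ref{l:profile} for $t=t_{i(l)}$, with $\sum_l(m_{\beta_l}-\Psi(t_{i(l)}))\Hn(S_l)\le\delta$. Put $\alpha_\eps:=\sum_l\beta_l(\dist(\cdot,S_l)/\eps)$. For small $\eps$ the summands have disjoint supports, and $\alpha_\eps=t_{i(l)}$ on $S_l$. Using $k\le1$ elsewhere and \eqref{e:diffuse}, we get $\limsup_\eps\cF_\eps(u,\alpha_\eps)\le\cI_{g_0}(u)+3\delta$.
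\end{proof}

The second construction flattens the jump of $u$ in small cubes and inserts there the states of Proposition~\ref{p:cell}.

\begin{theorem}\label{t:ub}
Let $K$ have bounded shear strength and $q>1$. Then $\cF''(u)\le\cI_g(u)$ for every $u\in BD(\Omega)$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and consider the finite measure $\lambda:=(g([u],\nu_u)+\delta h)\Hn\res J_u$.

\medskip\noindent\textbf{Step 1. Local construction.}
We claim that for $\Hn$-a.e.\ $x\in J_u$ there is a $\nu_u(x)$-cube $Q_x$ with the following property. For every small $\rho$ there are states $X_\eps=(u_\eps,e_\eps,\alpha_\eps)$ on $\Omega$ that equal $(u,e,0)$, and have inelastic strain $p$, on the complement of $U:=x+\rho Q_x$, and such that
\begin{equation}\label{e:local}
e_\eps\to e\ \text{ in }L^2,\qquad\limsup_{\eps\to0}\|u_\eps-u\|^q_{L^q}\le\delta\rho^n,\qquad\limsup_{\eps\to0}\cG_\eps(X_\eps;U)\le\lambda(U).
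\end{equation}

Let $x$ satisfy (B4) for the measures $\lambda$, $H(p)$ and $|e|^2\Ln$, and let $h(x)<\infty$. Put $\zeta:=[u](x)$, $\nu:=\nu_u(x)$ and $u_0:=u_{\zeta,\nu}$. Let $Q=Q_x$ be the cube of Proposition~\ref{p:cell}. Set
\[
u^\rho:=u(x+\rho\,\cdot)-u^-(x),\qquad e^\rho:=\rho\,e(x+\rho\,\cdot),\qquad p^\rho:=Eu^\rho-e^\rho\Ln .
\]
As $\rho\to0$ we have $u^\rho\to u_0$ in $L^q(Q)$, $e^\rho\to0$ in $L^2(Q)$ and $H(p^\rho)\overset*\rightharpoonup H(Eu_0)$. Moreover,
\begin{equation}\label{e:lambda}
\rho^{1-n}\lambda(x+\rho Q)\to g(\zeta,\nu)+\delta h(x).
\end{equation}
Fix $s\in(0,1)$ with $2(1-s^{n-1})<\delta$, and $\theta\in C^1_c(Q;[0,1])$ with $\theta=1$ on $sQ$. Define
\[
t_\rho:=1\ \text{ if }\zeta\cdot\nu=0,\qquad t_\rho:=\frac{\int\theta\dd(\tr p^\rho)}{\int\theta\dd(\tr Eu_0)}\ \text{ otherwise}.
\]
An integration by parts shows that $t_\rho\to1$.

Apply Lemma~\ref{l:cutoff} to $v=t_\rho u_0-u^\rho$, with elastic part $-e^\rho$ and $\pi=t_\rho Eu_0-p^\rho$. We obtain $\hat v^\rho\to0$ and $r^\rho\to0$ in $L^q$. If $\zeta\cdot\nu\ne0$, then $\tr r^\rho=0$. If $\zeta\cdot\nu=0$, then $r^\rho$ has in $Q$ the same trace as the matrix $\int\theta\dd p^\rho\in\cC$. Since $\cC+\M_D=\cC$, in both cases $r^\rho\in\cC$ a.e.

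Let $(\bar u_\eps,\bar e_\eps,\bar\alpha_\eps)$ be the state $\tilde X_{\eps/s}$ of Proposition~\ref{p:cell}, rescaled to $sQ$ and extended by $(u_0,0,0)$. Let $\bar p_\eps$ be its inelastic strain. Consider
\[
Y_\eps:=\big(u^\rho+\hat v^\rho+t_\rho(\bar u_\eps-u_0),\ e^\rho+t_\rho\bar e_\eps,\ \bar\alpha_\eps\big).
\]
Its inelastic strain equals
\[
t_\rho\bar p_\eps+r^\rho\Ln\ \text{ in }sQ,\qquad(1-\theta)p^\rho+t_\rho\theta Eu_0+r^\rho\Ln\ \text{ in }Q\setminus sQ,\qquad p^\rho\ \text{ outside }Q .
\]
So $Y_\eps$ is a state for small $\rho$, and
\[
\limsup_{\eps\to0}\cG_\eps(Y_\eps;Q)\le\max\{1,t_\rho\}\,g(\zeta,\nu)+\big(H(p^\rho)+t_\rho H(Eu_0)\big)(Q\setminus sQ)+R_K\|r^\rho\|_{L^1}.
\]
As $\rho\to0$ the right-hand side tends to $g(\zeta,\nu)+2(1-s^{n-1})h(x)$, which is strictly less than the limit in \eqref{e:lambda}. Let $X_\eps$ be obtained by scaling $Y_{\eps/\rho}$ back to $\Omega$ and adding $u^-(x)$ to the displacement. By \eqref{e:scaling} and $\hat v^\rho\to0$, it satisfies \eqref{e:local} for all small $\rho$.

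\medskip\noindent\textbf{Step 2. Covering.}
Consider the closed cubes $x+\rho\overline Q_x\subset\Omega$ of Step~1 whose boundaries are $|Eu|$-null. They form a fine cover of $\Hn$-almost all of $J_u$. By Morse's covering theorem \cite[Theorem~1.147]{FL07}, which allows centred cubes of arbitrary orientations, a countable disjoint subfamily covers $H(p)$-almost all of $J_u$. So there are finitely many open cubes $U_l$ from Step~1, with disjoint closures, such that $H(p)(J_u\setminus\bigcup_lU_l)\le\delta$.

We modify $(u,e,0)$ in each $U_l$ as in Step~1. The resulting states satisfy $\limsup_\eps\|u_\eps-u\|_{L^q}^q\le\delta\Ln(\Omega)$ and, by \eqref{e:diffuse},
\[
\limsup_{\eps\to0}\cF_\eps(u_\eps,\alpha_\eps)\le\int_\Omega W(e)\dd x+H(p)(\Omega\setminus J_u)+\delta+\lambda(\Omega)=\cI_g(u)+\delta\big(1+H(p)(J_u)\big).
\]
A diagonal argument as $\delta\to0$ concludes the proof.
\end{proof}

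We can now prove the convergence results.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Theorems~\ref{t:lb} and~\ref{t:ub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Theorems~\ref{t:lb} and~\ref{t:ub0} give $\cI_g\le\cF'\le\cF''\le\cI_{g_0}$ on $BD(\Omega)$, and $g=g_0$ by Proposition~\ref{p:g=g0}.

For the converse, $\cI_{g_0}=\cF'$ is lower semicontinuous on $BD(\Omega)$. Let $\zeta\ne0$, and let $\mu,\nu$ be as in \eqref{e:I}. For $\tau\in[0,1]$ put $\mu_\tau:=(1-\tau)\nu+\tau\mu$, $a(\tau):=H(\zeta\odot\mu_\tau)$ and $b(\tau):=|\mu_\tau|>0$. The function $a$ is positive, finite, convex and lower semicontinuous, hence continuous on $[0,1]$. By Lemma~\ref{l:zigzag} applied to $s\zeta$, the function $\min\{sa,Gb\}$ is convex for every $s>0$.

Let $a$ be differentiable at $\tau\in(0,1)$, and choose $s$ with $sa(\tau)=Gb(\tau)$. Then $sa'(\tau)=Gb'(\tau)$, since otherwise the minimum would have a concave corner at $\tau$. So $(a/b)'=0$ a.e. As $a/b$ is locally Lipschitz in $(0,1)$, it is constant, and $a(0)=a(1)$.
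\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dugdale}]
The case $\zeta=0$ is trivial. The inequality $\ge$ is \eqref{e:slicing}. By Theorem~\ref{t:main}, $\cI_g$ is lower semicontinuous on $BD(\Omega)$, so Lemma~\ref{l:zigzag} and $g\le g_0$ give
\[
g(\zeta,\nu)\le\inf_{\mu\in\R^n}\{H(\zeta\odot\mu)+G|\nu-\mu|\}.
\]
The right-hand side is the infimal convolution of the support functions of the compact convex sets $K\zeta$ and $\{|z|\le G\}$. It is therefore the support function of their intersection.
\end{proof}

\section{Failure of the general conjecture}

\begin{proof}[Proof of Theorem~\ref{t:false}\,\textup{(i)}]
In two dimensions $\sqrt2|(z\odot\mu)_D|=|z||\mu|$. Hence $g_0(z,\mu)=\phi(|z|)\le\Psi(1)$, and $\cI_{g_0}(u_{\zeta,\nu})=\phi(|\zeta|)>0$. Identify $\R^2$ with $\mathbb C$. For $r\in(0,\frac12)$ put
\[
v(x):=\frac\zeta2\big(1+i\cot(\pi x)\big)\ \text{ if }\dist(x,\mathbb Z)>r,\qquad v(x):=0\ \text{ otherwise}.
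\]
This function is bounded and $1$-periodic in $x_1$, and $v-u_{\zeta,\nu}$ and $\nabla v$ decay exponentially as $|x_2|\to\infty$. By the Cauchy--Riemann equations $(\cE v)_D=0$, so $H(\cE v)=\delta|\tr\cE v|$. The functions $v_N:=v(N\,\cdot)$, $N\in\mathbb N$, converge to $u_{\zeta,\nu}$ in $L^q(\Omega)$. Since $f\le H$,
\[
\cI_{g_0}(v_N)\le2\pi r\,\Psi(1)+\delta\int_{(0,1)\times\R}|\tr\cE v|\dd x .
\]
By Theorem~\ref{t:ub0} and the semicontinuity of $\cF''$, the right-hand side bounds $\cF''(u_{\zeta,\nu})$. It is less than $\phi(|\zeta|)$ if we choose first $r$ and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:false}\,\textup{(ii)}]
Here $\Psi(\alpha)=\alpha^2$ and $\phi(s)=s/(1+s)$. We show that there are $a>0$ and $C$ such that, for large $t$,
\begin{equation}\label{e:gap}
\overline\cI_{g_0}(u_{\zeta_t,\nu})\ge1-\frac1t-\frac C{t^2},\qquad\cF''(u_{\zeta_t,\nu})\le1-\frac{1+a^2}t+\frac8{t^2}.
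\end{equation}

\noindent\textbf{Step 1. Sharp cracks.}
Let $\mu\in\Sf$ with $\mu\cdot\nu\ge0$ and put $d:=|\mu-\nu|$, so that $\mu\cdot\nu=1-d^2/2$. Since $c\,\Id\in K$ and $H(z\odot\mu)\ge r_K|z|/\sqrt2$, we have
\[
c\,z\cdot\nu\le c\,z\cdot\mu+c|z|d\le(1+Ld)H(z\odot\mu),\qquad L:=\sqrt2c/r_K .
\]
Moreover,
\[
\Big(1-\frac{d^2}2\Big)\Big(1+\frac{1+Ld}t\Big)\le1+\frac1t+\frac{Ld}t-\frac{d^2}2\le1+\frac1t+\frac{L^2}{2t^2}=:\frac1{\ell_t},
\]
which says that $\phi(\frac t{1+Ld})\ge\ell_t\,\mu\cdot\nu$. Let $T(s):=\min\{cs^+/t,1\}$. By the monotonicity and concavity of $\phi$,
\[
g_0(z,\mu)\ge\phi\Big(\frac{t\,T(z\cdot\nu)}{1+Ld}\Big)\ge\ell_t\,T(z\cdot\nu)\,\mu\cdot\nu .
\]
For large $t$ we have $\frac{c\ell_t}t\nu\otimes\nu\in K$. Hence, for all $A\in\M$,
\[
H(A)\ge\frac{c\ell_t}t(A\nu\cdot\nu)^+,\qquad f(A)\ge\frac{c\ell_t}t(A\nu\cdot\nu)^+-\frac C{t^2}.
\]
We insert these three bounds in $\cI_{g_0}(v)$ and slice in the direction $\nu$, using (B3) and the area formula. Since $T$ is subadditive and $T(s)\le cs/t$ on $[0,\infty)$, every $v\in BD(\Omega)$ satisfies
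\[
\cI_{g_0}(v)\ge\ell_t\int_{\Omega\cap\Pi_\nu}T\Big((Dv^\nu_y)^+\big((-\tfrac12,\tfrac12)\big)\Big)\dd\Hn(y)-\frac C{t^2}.
\]
If $v_j\to u_{\zeta_t,\nu}$ in $L^1$, then along a subsequence almost all slices converge in $L^1$ to a step of height $t/c$. The lower limit of their positive variations is then at least $t/c$. Fatou's lemma and $\ell_t\ge1-\frac1t-\frac{L^2}{2t^2}$ give the first inequality in \eqref{e:gap}.

\medskip\noindent\textbf{Step 2. A corrugation inside the damage band.}
Put $\kappa:=1/(m-1)$ and $\eta(y_1):=2a\sin\kappa y_1$. Fix $a\in(0,\frac13)$ so small that the angle between $\zeta_t$ and $\mathbf e_n-\eta'\mathbf e_1$ never exceeds $\omega_0$, and that
\begin{equation}\label{e:a}
\tfrac12-2m\kappa+2\kappa(1+2a\kappa)^2\le-1 .
\end{equation}
This is possible because the left-hand side of \eqref{e:a} equals $-\frac32$ at $a=0$. The choice does not depend on $t$. On the two regions $\{\pm(y_n-\eta(y_1))>0\}$ of $\R^n$ define
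\[
Z(y):=a(\cos\kappa y_1\mp\sin\kappa y_1)\,e^{-\kappa|y_n-\eta(y_1)|},\qquad V(y):=1\pm\frac{y_n}2+Z(y).
\]
Both traces of $V$ on the graph of $\eta$ equal $V_0(y_1):=1+a\cos\kappa y_1$. So $V$ is Lipschitz, and $V\ge1-3a>0$. The change of variables $y_n\mapsto y_n-\eta(y_1)$ multiplies the length of gradients by at most $1+2a\kappa$. Therefore, for every $y_1$,
\begin{equation}\label{e:Z}
\int_\R|\nabla Z|^2\dd y_n\le(1+2a\kappa)^2\int_\R2a^2\kappa^2e^{-2\kappa|s|}\dd s=2a^2\kappa(1+2a\kappa)^2 .
\end{equation}
We take
\[
u(x):=\zeta_t\mathbf 1_{\{tx_n>\eta(tx_1)\}},\qquad e:=0,\qquad\alpha(x):=\exp\big(-V(tx)/t\big),
\]
and estimate the energy $\cG_1$ per unit area of $\Pi_\nu$. Below, $V$, $Z$, $V_0$, $\eta$ and their derivatives are evaluated at $y=tx$.

By \eqref{e:apex}, $Eu$ is admissible, and on the crack $H(Eu)=t(1-m\eta')\dd x'$, where $x'=(x_1,\dots,x_{n-1})$. There $1-\alpha\le V_0/t$. So the term $k(\alpha)H(Eu)$ contributes at most $V_0^2(1-m\eta')/t$. On the two sides of the crack, $\nabla\alpha=-\alpha\nabla V$ and $\nabla V=\pm\frac12\mathbf e_n+\nabla Z$, which gives
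\[
\frac{\alpha^2}4+|\nabla\alpha|^2=\alpha^2|\nabla Z|^2\mp\frac12\partial_n(\alpha^2).
\]
By \eqref{e:Z}, the integral of this quantity in $x_n$ is at most
\[
\frac{2a^2\kappa(1+2a\kappa)^2}t+e^{-2V_0/t}\le\frac{2a^2\kappa(1+2a\kappa)^2}t+1-\frac{2V_0}t+\frac8{t^2}.
\]
The mean of $V_0$ over a period is $1$, and that of $V_0^2(1-m\eta')$ is $1+\frac{a^2}2-2ma^2\kappa$. By \eqref{e:a}, the mean energy per unit area is thus at most
\[
1-\frac1t+\frac{a^2}t\Big(\frac12-2m\kappa+2\kappa(1+2a\kappa)^2\Big)+\frac8{t^2}\le1-\frac{1+a^2}t+\frac8{t^2}.
\]
The pairs $(u,\alpha)(\cdot/\eps)$ converge to $(u_{\zeta_t,\nu},0)$ in $L^q\times L^1$. By \eqref{e:scaling} and periodicity, the upper limit of their energies $\cF_\eps$ is bounded by the same quantity. This proves the second inequality in \eqref{e:gap}, and the theorem follows.
\end{proof}

\end{document}
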